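\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\te}{\tilde{\epsilon}_x}

\begin{document}

\title{LOCALLY LINEAR EMBEDDING UP TO THE BOUNDARY: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Wu proved that, for $n$ points sampled from a compact $d$-dimensional
manifold with boundary, the matrix of \emph{locally linear embedding (LLE)}
converges pointwise to a degenerate differential operator of mixed type. Their
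proof expands the eigenvalues and eigenvectors of the local covariance matrix.
We give a short, self-contained proof that uses no eigendecomposition. It rests
on the normal equation behind the LLE weights and an elementary stability
estimate for that equation. The argument also reduces the sampling error by a
factor of the bandwidth $\epsilon$, and it requires only a $C^1$ density and
$n\epsilon^d/\log n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Much of unsupervised learning starts from the hope that high dimensional data
lie on a low dimensional manifold. ISOMAP \cite{TSL}, locally linear embedding
(LLE) \cite{RS}, eigenmap \cite{BN} and diffusion map \cite{CL} each turn a
point cloud into a matrix, and to interpret their output one needs to know what
that matrix approximates. We consider this question for LLE on a compact
manifold with boundary.

LLE writes each data point as an affine combination of its neighbors and stores
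the coefficients in a matrix $W$. Several facts about the limit of $W$ are
known. First, it is affected by the curvature and by the regularization
\cite{THJ,WW18}. Second, on a closed $d$-dimensional manifold, with $n$ samples
and bandwidth $\epsilon$, the regularizer $n\epsilon^{d+3}$ leads to the
Laplace--Beltrami operator \cite{WW18}. Third, when there is a boundary, the
main theorem of Wu and Wu \cite[Theorem 4.3]{WW23} states that for a $C^2$
density and $f\in C^3$, with probability greater than $1-n^{-2}$ and for all
$k$,
\begin{equation}\label{WW}
\sum_{j=1}^n[W-I]_{kj}f(x_j)
=\epsilon^2\mathcal D_\epsilon f(x_k)+O(\epsilon^3)+O(\epsilon\delta),
\qquad \delta:=\sqrt{\frac{\log n}{n\epsilon^d}},
\end{equation}
provided that $\epsilon\to0$ and $\delta/\epsilon\to0$. Here
$\mathcal D_\epsilon$ is an explicit second order operator that changes type
near the boundary. Fourth, this analysis has led to a spectral study of
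$\mathcal D_\epsilon$ \cite{Lyons} and to a boundary detection algorithm
\cite{KW}.

The only proof of \eqref{WW} that we know occupies Appendices B--G of
\cite{WW23}. It expands the eigenpairs of the local covariance matrix to two
orders, keeps track of repeated eigenvalues, and checks that the resulting
curvature and density terms cancel. A second perturbation analysis then handles
the sample covariance matrix. In this paper we remove these steps. First, the
normal equation evaluates the contribution of the linear part of $f$ exactly.
After that, every quantity is needed to leading order only, and the terms that
cancel in \cite{WW23} never appear. Second, a stability estimate shows that the
weights are close to those of a flat half-space. Third, the argument is
deterministic and applies directly to the empirical measure, so probability
enters only through Bernstein's inequality for the moments of degree at most
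three. We obtain \eqref{WW} with $O(\epsilon^2\delta)$ in place of
$O(\epsilon\delta)$, for a $C^1$ density, whenever $\epsilon\to0$ and
$\delta\to0$.

Several ingredients come from earlier work. The augmented vector and the kernel
form of the weights are from \cite{WW18}, and the flat moments and
$\mathcal D_\epsilon$ are from \cite{WW23}. Flattening the boundary at scale
$\epsilon$ is standard \cite{CL}. Removing the linear part of $f$ before
estimating anything is the classical way to compute the bias of local linear
regression \cite{Fan,RW}. That method was brought to manifolds in
\cite{BL,ABT,CW}. The closest of these works is by Cheng and Wu \cite{CW}, who
allow a boundary and regress on an estimated tangent plane. Ting and Jordan
\cite{TJ} view LLE as a linear smoother with ridge weights, without treating the
sampling error. What we add is the stability estimate, which lets the classical
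argument run in the ambient space, where the design matrix degenerates and the
regularizer contributes to the limit. No result of these papers is used in the
proofs.

Section \ref{sec:review} recalls the algorithm. Section \ref{sec:prelim} sets
up the model and derives an exact formula for $W-I$. Section \ref{sec:asymp}
gives the asymptotic analysis and the main result, Theorem \ref{thm:main}, and
Section \ref{sec:disc} is a short discussion. Appendices
\ref{app:lemmas}--\ref{app:main} complete the proof of the main result.
Appendix \ref{app:var} recovers the variance theorem of \cite{WW23}, which the
main result does not need.

\section{Review of locally linear embedding}\label{sec:review}

Let $x_1,\dots,x_n\in\R^p$ and $\epsilon>0$. The neighbors of $x_k$ are indexed
by $\mathcal N_k=\{j\ne k:|x_j-x_k|\le\epsilon\}$. Let $G_k$ be the matrix with
columns $x_j-x_k$, $j\in\mathcal N_k$, and let $\mathbf 1$ be the vector of
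ones. Given a regularizer $c>0$, the \emph{LLE matrix} $W\in\R^{n\times n}$ is
defined by
\begin{equation}\label{LLE}
(G_k^\top G_k+cI)y_k=\mathbf 1,\qquad
W_{kj}=\frac{y_k(j)}{\mathbf 1^\top y_k}\quad(j\in\mathcal N_k),\qquad
W_{kj}=0\quad(j\notin\mathcal N_k).
\end{equation}
Since $G_k^\top G_k+cI$ is positive definite, the $k$-th row is well defined
whenever $\mathcal N_k\neq\emptyset$, and its entries sum to one.

\section{Preliminaries for LLE on a manifold with boundary}\label{sec:prelim}

\subsection{Main assumptions}
The following assumptions hold throughout.

\begin{assumption}
$M$ is a compact smooth $d$-dimensional Riemannian manifold with smooth,
possibly empty, boundary. It is isometrically embedded in $\R^p$ and identified
with its image.
\end{assumption}

\begin{assumption}
The points $x_1,\dots,x_n$ are independent copies of a random point $X\in M$
with density $P\in C^1(M)$ with respect to the volume measure $dV$, and
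$P\ge P_m>0$. The regularizer is $c=n\epsilon^{d+3}$.
\end{assumption}

Fix $\kappa$ larger than the norms of the second fundamental forms of $M$ in
$\R^p$ and of $\partial M$ in $M$. Write
$\|f\|_{C^m}=\max_{j\le m}\sup_M|\nabla^jf|$, where $\nabla$ is the covariant
derivative. The constants $C$, and those in $O(\cdot)$, depend only on $d$,
$\kappa$, $P_m$ and $\|P\|_{C^1}$. We always take $\epsilon$ small and $n$
large. The thresholds may depend on $M$, $P$, $f$ and the sequence
$\epsilon(n)$, but never on the base point $x\in M$.

\subsection{Local geometric setup}
Let $\te$ be the geodesic distance from $x$ to $\partial M$, with $\te=\infty$
if $\partial M=\emptyset$. Choose an orthonormal basis
$\partial_1,\dots,\partial_d$ of $T_xM\subset\R^p$, measurably in $x$, such that
$\partial_d=-\nabla\te$ in a collar of $\partial M$. Thus $\partial_d$ points
toward the boundary, as in \cite[Definition 3.1 and Corollary 5.1]{WW23}. We use
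this basis to identify $T_xM$ with $\R^d$, and we write $\xi^{\tg}$ for the
orthogonal projection of $\xi\in\R^p$ onto $T_xM$. Put
$\partial_if(x)=\nabla f(x)\cdot\partial_i$ and
$\partial^2_{ij}f(x)=\nabla^2f(x)(\partial_i,\partial_j)$.

On the neighborhood $B_x=\{y\in M:|y-x|\le\epsilon\}$, define three functions
$v$, $u$, $h$ of $y$ by
\begin{equation}\label{vuh}
v=\frac{y-x}{\epsilon},\qquad u=v^{\tg},\qquad
f(y)-f(x)=\epsilon\,\nabla f(x)\cdot v+\epsilon^2h .
\end{equation}
Note that $|u|\le|v|\le1$. The next lemma is proved in Appendix
\ref{app:lemmas}.

\begin{lemma}\label{lem:taylor}
On $B_x$ we have $|v-u|\le C\epsilon$. If $f\in C^2(M)$, then
$|h|\le C\|f\|_{C^2}$. If $f\in C^3(M)$, then
$|h-\frac12\nabla^2f(x)(u,u)|\le C\epsilon\|f\|_{C^3}$.
\end{lemma}

\subsection{The augmented vector and the kernel}
Let $\mu$ be a finite positive measure on $B_x$, and write
$\mu[g]=\int g\,d\mu$. Define a matrix, an \emph{augmented vector} and a
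\emph{kernel} by
\[
A=\mu[vv^\top]+\epsilon I_p,\qquad T=A^{-1}\mu[v],\qquad K=1-T\cdot v .
\]
The equation $AT=\mu[v]$ is the normal equation of a ridge regression of $1$ on
$v$. It can be rewritten as
\begin{equation}\label{normal}
\mu[Kv]=\epsilon T .
\end{equation}
When $\mu[K]\ne0$, combining \eqref{vuh} and \eqref{normal} gives the exact
formula
\begin{equation}\label{exact}
L_\mu f:=\frac{\mu[K(f-f(x))]}{\mu[K]}
=\epsilon^2\,\frac{\nabla f(x)\cdot T^{\tg}+\mu[Kh]}{\mu[K]} .
\end{equation}
We use two measures, the population measure on $B_x$ and the empirical measure
on $B_{x_k}$:
\[
\mu_x[g]=\frac1{\epsilon^d}\int_{B_x}gP\,dV,\qquad
\hat\mu_k[g]=\frac1{n\epsilon^d}\sum_{j\in\mathcal N_k}g(x_j).
\]

\begin{lemma}\label{lem:weights}
Let $x=x_k$, $\mu=\hat\mu_k$ and $\mathcal N_k\ne\emptyset$. Then
$c\,y_k(j)=K(x_j)$ for $j\in\mathcal N_k$. Consequently
$\sum_j[W-I]_{kj}f(x_j)=L_{\hat\mu_k}f$.
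\end{lemma}

\begin{proof}
Let $\mathbf K=(K(x_j))_{j\in\mathcal N_k}$. By \eqref{normal},
$G_k\mathbf K=n\epsilon^{d+1}\hat\mu_k[Kv]=n\epsilon^{d+2}T$. The $j$-th entry
of $G_k^\top G_k\mathbf K$ is therefore $c\,T\cdot v(x_j)=c(1-K(x_j))$. Hence
$\mathbf K/c$ solves \eqref{LLE}.
\end{proof}

For $\mu=\mu_x$ we write $Q_\epsilon f(x)=L_{\mu_x}f$, and
$K_\epsilon(x,\cdot)$ for $K$ extended by zero outside $B_x$. These are the
integral operator and the kernel of \cite{WW23}, whose augmented vector is
$T/\epsilon$. The pseudo-inverse used there makes no difference, because
$\mu[v]$ lies in the range of $\mu[vv^\top]$.

\section{Asymptotic analysis of LLE on a manifold with boundary}
\label{sec:asymp}

The analysis has four steps.

\smallskip
Step 1: In Subsection \ref{sub:moments} we compare the low moments of $\mu_x$
and $\hat\mu_k$ with those of a flat truncated ball.

\smallskip
Step 2: In Subsection \ref{sub:kernel} we show that these moments determine
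$T^{\tg}$ and $K$ to leading order.

\smallskip
Step 3: In Subsection \ref{sub:var} we compare $W-I$ with $Q_\epsilon$. This
step is included for completeness and can be skipped.

\smallskip
Step 4: In Subsection \ref{sub:bias} we insert Step 2 into \eqref{exact} and
obtain the main result.

\subsection{Moments and the flat model}\label{sub:moments}

\begin{definition}
For $x\in M$, let $R=\{a\in\R^d:|a|\le1,\ a_d\le\te/\epsilon\}$. Denote by
\[
\sigma_0,\quad\sigma_{1,d},\quad\sigma_2,\quad\sigma_{2,d},\quad
\sigma_3,\quad\sigma_{3,d}
\]
the integrals over $R$ of $1$, $a_d$, $a_1^2$, $a_d^2$, $a_1^2a_d$, $a_d^3$,
respectively. When $d=1$, $\sigma_2$ and $\sigma_3$ are not used. Put
$\tau=\sigma_{1,d}/\sigma_{2,d}$ and $K_0(a)=1-\tau a_d$.
\end{definition}

Slicing $R$ perpendicularly to the $a_d$ axis gives the closed forms in
\cite[Definition 4.1]{WW23}, which we do not need. Since $R$ contains the half
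ball $\{|a|\le1,\ a_d\le0\}$, on which $1,a_1,\dots,a_d$ are linearly
independent, there is $\lambda=\lambda(d)>0$ such that
\begin{equation}\label{gram}
\int_R(\alpha+\beta\cdot a)^2\,da\ge\lambda(\alpha^2+|\beta|^2)
\qquad(\alpha\in\R,\ \beta\in\R^d).
\end{equation}
In particular $\sigma_{2,d}\ge\lambda$ and $\tau=O(1)$. The symmetry of $R$
under $a_i\mapsto-a_i$ for $i<d$ and the choice of $\tau$ give the first
identity below, and the second follows from the first:
\begin{equation}\label{K0}
\int_RK_0(a)\,a\,da=0,\qquad \int_RK_0\,da=\int_RK_0^2\,da\ge\lambda .
\end{equation}

\begin{definition}
A finite positive measure $\mu$ on $B_x$ is \emph{$\eta$-flat} if, for every
monomial $q$ on $\R^d$ of degree $0$, $1$, $2$ or $3$,
\[
\Big|\mu[q(u)]-P(x)\int_Rq(a)\,da\Big|\le\eta .
\]
\end{definition}

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item For every $x\in M$, the measure $\mu_x$ is $C\epsilon$-flat.
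\item Suppose that $\epsilon\to0$ and $\delta\to0$ as $n\to\infty$. With
probability greater than $1-n^{-2}$, all of $\hat\mu_1,\dots,\hat\mu_n$ are
$C(\epsilon+\delta)$-flat.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:lemmas}.

\subsection{Properties of the augmented vector and the kernel}
\label{sub:kernel}
When $d<p$, the norm of $A^{-1}$ is of order $1/\epsilon$. However, it is large
only in directions that are almost normal to $M$, and in those directions $v$ is
$O(\epsilon)$. Part (1) of the next proposition expresses this compensation, and
it replaces the whole spectral analysis of the covariance matrix.

\begin{proposition}\label{prop:key}
There is $\eta_0>0$, depending only on $d$, $\kappa$, $P_m$ and $\|P\|_{C^1}$,
such that the following hold for every $\eta$-flat measure $\mu$ on $B_x$ with
$\epsilon\le\eta\le\eta_0$.
\begin{enumerate}
\item $|\xi^{\tg}|+\sup_{B_x}|\xi\cdot v|\le C|A\xi|$ for all $\xi\in\R^p$.
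\item $T^{\tg}=\tau\partial_d+O(\eta)$, and $K=K_0(u)+O(\eta)$ uniformly on
$B_x$.
\item $\mu[K]=P(x)\int_RK_0\,da+O(\eta)\ge P_m\lambda/2$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:key}.

\subsection{Variance analysis}\label{sub:var}
The following theorem contains \cite[Theorem 4.1]{WW23}. Its proof is in
Appendix \ref{app:var}.

\begin{theorem}[Variance analysis]\label{thm:var}
Let $f\in C^2(M)$, and suppose that $\epsilon\to0$ and $\delta\to0$ as
$n\to\infty$. With probability greater than $1-n^{-2}$, for all $k$,
\[
\mathbf 1^\top y_k=\frac{\E_X K_\epsilon(x_k,X)}{\epsilon^{d+3}}
+O\Big(\frac{\delta}{\epsilon^{3}}\Big),\qquad
\sum_{j=1}^n[W-I]_{kj}f(x_j)=Q_\epsilon f(x_k)
+O\big(\|f\|_{C^2}\,\epsilon^2\delta\big).
\]
\end{theorem}

\subsection{Bias analysis and the main result}\label{sub:bias}

\begin{definition}[{\cite[Definition 4.2]{WW23}}]
With $S=\sigma_{2,d}\sigma_0-\sigma_{1,d}^2$, let
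\[
\mathcal D_\epsilon f(x)=
\frac{\sigma_{2,d}\sigma_2-\sigma_3\sigma_{1,d}}{2S}
\sum_{i=1}^{d-1}\partial_{ii}^2f(x)
+\frac{\sigma_{2,d}^2-\sigma_{3,d}\sigma_{1,d}}{2S}\,\partial_{dd}^2f(x)
+\frac{\sigma_{1,d}}{P(x)S}\,\partial_df(x).
\]
\end{definition}

By \eqref{K0}, $S=\sigma_{2,d}\int_RK_0\,da>0$. When $\te\ge\epsilon$, the set
$R$ is the unit ball and $\mathcal D_\epsilon f(x)=\Delta f(x)/(2(d+2))$.

\begin{theorem}[Bias analysis]\label{thm:bias}
Let $f\in C^3(M)$, and let $\mu$ be an $\eta$-flat measure on $B_x$ with
$\epsilon\le\eta\le\eta_0$. Then
\[
\big|L_\mu f-\epsilon^2\mathcal D_\epsilon f(x)\big|
\le C\big(\|f\|_{C^3}\,\epsilon^3+\|f\|_{C^2}\,\epsilon^2\eta\big).
\]
In particular,
$Q_\epsilon f=\epsilon^2\mathcal D_\epsilon f+O(\|f\|_{C^3}\epsilon^3)$
uniformly on $M$.
\end{theorem}

Applying this to the empirical measures gives the main result. Both theorems are
proved in Appendix \ref{app:main}.

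\begin{theorem}\label{thm:main}
Let $f\in C^3(M)$, and let $\epsilon=\epsilon(n)$ satisfy $\epsilon\to0$ and
$n\epsilon^d/\log n\to\infty$. For all large $n$, with probability greater than
$1-n^{-2}$, the matrix $W$ is well defined and, for all $k=1,\dots,n$,
\[
\Big|\sum_{j=1}^n[W-I]_{kj}f(x_j)-\epsilon^2\mathcal D_\epsilon f(x_k)\Big|
\le C\Big(\|f\|_{C^3}\,\epsilon^3
+\|f\|_{C^2}\frac{\sqrt{\log n}}{n^{1/2}\epsilon^{d/2-2}}\Big).
\]
\end{theorem}

The last fraction is $\epsilon^2\delta$. The hypothesis $\delta/\epsilon\to0$ of
\cite{WW23} implies $\delta\to0$, and $C\epsilon^2\delta\le\epsilon\delta$ for
large $n$. Hence Theorem \ref{thm:main} implies \eqref{WW}. Under that
hypothesis the whole error is in fact $O(\|f\|_{C^3}\epsilon^3)$.

\begin{remark}
The statement in \cite{WW23} names only $\|f\|_{C^2}$, $\|P\|_{C^1}$ and the
second fundamental form of $M$ as parameters of the constants. The
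$\epsilon^3$ term there also depends implicitly on the third derivatives of $f$,
on $P_m$ and on the curvature of $\partial M$. Two examples show that these
cannot be dropped, already for $Q_\epsilon$.

If $M=[0,\ell]$, $P=1/\ell$ and $f(t)=\alpha t+\beta t^3$ near $0$, then
\eqref{exact} gives
\[
Q_\epsilon f(0)-\epsilon^2\mathcal D_\epsilon f(0)
=-(72\alpha\ell^2+\beta/5)\,\epsilon^3+o(\epsilon^3).
\]
Next, let $M$ be a planar domain with $P=1$, let $x$ lie on the rim of a
circular hole of radius $r$, and let $f(y)=\partial_2\cdot(y-x)$. Then
$Q_\epsilon f(x)=\epsilon^2m_1/(m_0m_2-m_1^2+\epsilon m_0)$, where
$m_j=\mu_x[u_2^j]$. Compared with a straight boundary, $m_0$ gains
$\epsilon/(3r)+o(\epsilon)$, while $m_1$ and $m_2$ change by $o(\epsilon)$. So
the coefficient of $\epsilon^3$ is unbounded as $r\to0$.
\end{remark}

\section{Discussion and conclusion}\label{sec:disc}

We close with three comments. First, the proof explains the choice
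$c=n\epsilon^{d+3}$. After rescaling, the regularizer becomes $\epsilon$. This
is as large as the normal part of $v$, which gives stability, and it is small
compared with the tangential moments, so the kernel is the flat one. The
residual $\epsilon T$ that it leaves in \eqref{normal} is exactly the source of
the first order term of $\mathcal D_\epsilon$.

Second, with $\epsilon=(\log n/n)^{1/(d+2)}$, Theorem \ref{thm:main} shows that
$\epsilon^{-2}(W-I)$ approximates $\mathcal D_\epsilon$ at the rate
$(\log n/n)^{1/(d+2)}$. The best rate that \eqref{WW} provides is
$(\log n/n)^{1/(d+4)}$.

Third, our result, like \eqref{WW}, concerns pointwise convergence. We have not
addressed spectral convergence, for which we refer to the discussions in
\cite{WW23,Lyons}.

\appendix

\section{Technical lemmas on geometry and sampling}\label{app:lemmas}

We use standard facts on submanifolds, normal coordinates and collars
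\cite{Lee}. Extend $M$ across its boundary to an embedded $d$-dimensional
submanifold $\tilde M\subset\R^p$ without boundary, and extend $f$ and $P$ with
the same regularity. After shrinking $\tilde M$, its second fundamental form
$\II$ is bounded by $\kappa$, and the norms of $f$ and $P$ have at most doubled.
Let $\rho$ be the signed distance to $\partial M$ in $\tilde M$, positive inside
$M$. On $\partial M$, the Hessian of $\rho$ is the second fundamental form of
$\partial M$, up to sign. Thus, on a thin two-sided collar, $\rho$ is smooth,
$|\nabla^2\rho|\le\kappa$, and $M$ is given by $\rho\ge0$.

Let $\exp$ be the exponential map of $\tilde M$. Since $M$ is compact and
embedded, for small $\epsilon$ and every $x\in M$ the map
\[
a\longmapsto y=\exp_x(\epsilon a),\qquad a\in T_xM,\quad|a|<2,
\]
is a chart whose image contains $B_x$. In this chart
$dV=\epsilon^d(1+O(\epsilon))\,da$. The formulas for $v$ and $u$ in \eqref{vuh}
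make sense on the whole chart.

\subsection{Proof of Lemma \ref{lem:taylor}}
Let $\gamma(t)=\exp_x(ta)$, viewed as a curve in $\R^p$. Then
$\gamma''=\II(\gamma',\gamma')$ is normal to $\tilde M$ and has norm at most
$4\kappa$. If $Y$ is a parallel tangent field along $\gamma$, differentiating
$\gamma''\cdot Y=0$ gives $\gamma'''\cdot Y=-\gamma''\cdot\II(\gamma',Y)$. Hence
$|\gamma'''(0)^{\tg}|\le8\kappa^2$. By Taylor's formula,
\[
v=a+\tfrac{\epsilon}{2}\gamma''(0)+\tfrac{\epsilon^2}{6}\gamma'''(0)
+o(\epsilon^2),
\]
uniformly in $x$ and $a$. Therefore, for small $\epsilon$,
\begin{equation}\label{chart}
v=a+O(\epsilon),\qquad u=a+O(\epsilon^2).
\end{equation}
This proves the first claim. Since $\nabla f(x)\cdot v=\nabla f(x)\cdot u$, it
also gives
\[
h=\epsilon^{-2}\big(f(\gamma(\epsilon))-f(x)-\epsilon\nabla f(x)\cdot a\big)
+O(\epsilon\|f\|_{C^1}).
\]
As $\gamma$ is a geodesic,
$(f\circ\gamma)^{(j)}=\nabla^jf(\gamma',\dots,\gamma')$. Taylor's formula for
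$f\circ\gamma$ now yields $h=O(\|f\|_{C^2})$ and, when $f\in C^3(M)$,
$h=\frac12\nabla^2f(x)(a,a)+O(\epsilon\|f\|_{C^3})$. By \eqref{chart} we may
replace $a$ by $u$. \qed

\subsection{Proof of Lemma \ref{lem:flat}(1)}
Let $\Omega$ be the set of $a$, $|a|<2$, with $y\in B_x$. It is defined by the
two conditions $|v|\le1$ and $y\in M$. By \eqref{chart}, the first is equivalent
to $|a|\le1$ except when $\big||a|-1\big|\le C\epsilon$.

We compare the second with $a_d\le\te/\epsilon$. If $\te\ge2\epsilon$, both hold
on the whole chart. If $\te<2\epsilon$, the chart lies in the collar, and
Taylor's formula for $\rho\circ\gamma$ gives
\[
\rho(y)=\te-\epsilon a_d+O(\epsilon^2).
\]
So $y\in M$ is equivalent to $a_d\le\te/\epsilon$ except when
$|a_d-\te/\epsilon|\le C\epsilon$.

Thus $\Omega$ and $R$ differ only within a shell and a slab, each of volume
$O(\epsilon)$. For a monomial $q$ of degree at most three,
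$q(u)P(y)=q(a)P(x)+O(\epsilon)$, and hence
\[
\mu_x[q(u)]=\int_\Omega\big(q(a)P(x)+O(\epsilon)\big)\,da
=P(x)\int_Rq(a)\,da+O(\epsilon).
\]
This is the claim. \qed

\subsection{Proof of Lemma \ref{lem:flat}(2)}
We use Bernstein's inequality \cite[Section 2.8]{BLM}: if
$\zeta_1,\dots,\zeta_m$ are independent, $|\zeta_j|\le1$ and
$\E\zeta_j^2\le s$, then for $t>0$,
\[
\Pr\Big\{\Big|\sum_j(\zeta_j-\E\zeta_j)\Big|>t\Big\}
\le2\exp\Big(-\frac{t^2}{2ms+4t/3}\Big).
\]
Let $g_x(y)$ be a non-random measurable function of $x\in M$ and $y\in B_x$ with
$|g_x|\le1$, extended by zero to $y\notin B_x$. Condition on $x_k$ and put
$\zeta_j=g_{x_k}(x_j)$ for $j\ne k$. By part (1),
$\E\zeta_j^2\le\epsilon^d\mu_{x_k}[1]\le C_0\epsilon^d$. Take
$t=C_1n\epsilon^d\delta$. As $\delta\le1$, the fraction in the exponent is at
least $C_1^2\log n/(2C_0+4C_1/3)$, which exceeds $4\log n$ if $C_1$ is large
enough. The conditional mean of $\hat\mu_k[g_{x_k}]$ is
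$(1-1/n)\mu_{x_k}[g_{x_k}]$, and $1/n\le\delta$. A union bound over $k$ gives
\begin{equation}\label{conc}
\Pr\Big\{\max_k\big|\hat\mu_k[g_{x_k}]-\mu_{x_k}[g_{x_k}]\big|>C\delta\Big\}
\le2n^{-3}.
\end{equation}
Apply \eqref{conc} to $g_x=q(u)$ for each of the $\binom{d+3}{3}$ monomials $q$,
and use part (1). The total failure probability is at most
$2\binom{d+3}{3}n^{-3}$, which is less than $n^{-2}$ for large $n$. \qed

\section{Analysis of the augmented vector}\label{app:key}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Flatness gives $\mu[1]\le C$. Together with \eqref{gram}, it also gives
$\mu[uu^\top]\succeq\frac12P_m\lambda I_d$ if $\eta_0$ is small.

(1) Since $A\succeq\epsilon I_p$, we have $\epsilon|\xi|\le|A\xi|$. As
$|v-u|\le C\epsilon$, it follows that on $B_x$
\begin{equation}\label{split}
\xi\cdot v=\xi^{\tg}\cdot u+O(|A\xi|).
\end{equation}
The tangential part of $A\xi$ is therefore
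\[
(A\xi)^{\tg}=\mu[(\xi\cdot v)u]+\epsilon\xi^{\tg}
=\mu[uu^\top]\,\xi^{\tg}+O(|A\xi|).
\]
The lower bound on $\mu[uu^\top]$ gives $|\xi^{\tg}|\le C|A\xi|$, and then
\eqref{split} gives $|\xi\cdot v|\le C|A\xi|$.

(2) Take $\xi=T-\tau\partial_d$, so that $\xi\cdot v=K_0(u)-K$. Using
$AT=\mu[v]$, then $|v-u|\le C\epsilon$, and finally flatness and \eqref{K0}, we
find
\[
A\xi=\mu[K_0(u)v]-\epsilon\tau\partial_d=\mu[K_0(u)u]+O(\epsilon)=O(\eta).
\]
Both claims follow from (1).

(3) By (2) and flatness,
$\mu[K]=\mu[K_0(u)]+O(\eta)=P(x)\int_RK_0\,da+O(\eta)$. By \eqref{K0}, this is
at least $P_m\lambda/2$ if $\eta_0$ is small.
\end{proof}

\section{Bias analysis and proof of the main result}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
By the symmetries of $R$, the integral $\int_RK_0\,a_ia_j\,da$ vanishes for
$i\ne j$. It equals $\sigma_2-\tau\sigma_3$ for $i=j<d$ and
$\sigma_{2,d}-\tau\sigma_{3,d}$ for $i=j=d$. Since
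$\int_RK_0\,da=S/\sigma_{2,d}$, the definition of $\mathcal D_\epsilon$ reads
\begin{equation}\label{Dflat}
\mathcal D_\epsilon f(x)=
\frac{\tau\,\partial_df(x)+\frac12P(x)\int_RK_0(a)\nabla^2f(x)(a,a)\,da}
{P(x)\int_RK_0\,da}.
\end{equation}
We compare this with \eqref{exact} term by term. Proposition \ref{prop:key}(2)
gives
\[
\nabla f(x)\cdot T^{\tg}=\tau\,\partial_df(x)+O(\eta\|f\|_{C^1}).
\]
Put $E=\eta\|f\|_{C^2}+\epsilon\|f\|_{C^3}$. By Proposition \ref{prop:key}(2)
and Lemma \ref{lem:taylor}, followed by flatness,
\[
\mu[Kh]=\tfrac12\mu\big[K_0(u)\nabla^2f(x)(u,u)\big]+O(E)
=\tfrac12P(x)\int_RK_0(a)\nabla^2f(x)(a,a)\,da+O(E).
\]
So the numerators in \eqref{exact} and \eqref{Dflat} differ by $O(E)$, and the
latter is $O(\|f\|_{C^2})$. By Proposition \ref{prop:key}(3), the denominators
differ by $O(\eta)$, and both are at least $P_m\lambda/2$. Hence
$\epsilon^{-2}L_\mu f=\mathcal D_\epsilon f(x)+O(E)$. The statement about
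$Q_\epsilon$ follows from Lemma \ref{lem:flat}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the event of Lemma \ref{lem:flat}(2), every $\hat\mu_k$ is $\eta$-flat with
$\eta=C(\epsilon+\delta)$, and $\epsilon\le\eta\le\eta_0$ for large $n$. By
Proposition \ref{prop:key}(3), $\hat\mu_k\ne0$, so $\mathcal N_k\ne\emptyset$
and $W$ is well defined. Lemma \ref{lem:weights} identifies
$\sum_j[W-I]_{kj}f(x_j)$ with $L_{\hat\mu_k}f$, and Theorem \ref{thm:bias} gives
the bound.
\end{proof}

\section{Variance analysis}\label{app:var}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We may assume $\|f\|_{C^2}=1$. For $x=x_k$, let $A,T,K$ be defined from
$\mu=\mu_x$, and $\hat A,\hat T,\hat K$ from $\hat\mu=\hat\mu_k$. The functions
$K$ and $Kh$, and the coordinates of $Ku$ and $K(v-u)/\epsilon$, are $O(1)$ and
depend on the sample only through $x$. Apply \eqref{conc} to them and to the
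monomials in Lemma \ref{lem:flat}. For large $n$, all the resulting bounds hold
with probability greater than $1-n^{-2}$. On that event, \eqref{normal} gives
\[
\hat A(\hat T-T)=\hat\mu[Kv]-\epsilon T=\hat\mu[Kv]-\mu[Kv]
=O(\delta+\sqrt p\,\epsilon\delta)=O(\delta).
\]
Proposition \ref{prop:key}(1), applied to $\hat\mu$, shows that
$\hat T^{\tg}=T^{\tg}+O(\delta)$ and $\hat K=K+O(\delta)$ on $B_x$.
Consequently,
\[
\hat\mu[\hat K]=\mu[K]+O(\delta),\qquad
\hat\mu[\hat Kh]=\mu[Kh]+O(\delta).
\]
The first claim follows because
$\mathbf 1^\top y_k=\epsilon^{-3}\hat\mu[\hat K]$ by Lemma \ref{lem:weights},
and $\E_XK_\epsilon(x,X)=\epsilon^d\mu[K]$. The second follows by inserting
these estimates into \eqref{exact} for $\hat\mu$ and for $\mu$, where the
numerators are $O(1)$ and the denominators are at least $P_m\lambda/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} A.~Aswani, P.~Bickel, and C.~Tomlin.
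Regression on manifolds: estimation of the exterior derivative.
\emph{Ann. Statist.}, 39(1):48--81, 2011.

\bibitem{BN} M.~Belkin and P.~Niyogi.
Laplacian eigenmaps for dimensionality reduction and data representation.
\emph{Neural Comput.}, 15(6):1373--1396, 2003.

\bibitem{BL} P.~J. Bickel and B.~Li.
Local polynomial regression on unknown manifolds.
\emph{IMS Lecture Notes Monogr. Ser.}, 54:177--186, 2007.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CW} M.-Y. Cheng and H.-T. Wu.
Local linear regression on manifolds and its geometric interpretation.
\emph{J. Amer. Statist. Assoc.}, 108:1421--1434, 2013.

\bibitem{CL} R.~R. Coifman and S.~Lafon.
Diffusion maps. \emph{Appl. Comput. Harmon. Anal.}, 21(1):5--30, 2006.

\bibitem{Fan} J.~Fan.
Design-adaptive nonparametric regression.
\emph{J. Amer. Statist. Assoc.}, 87:998--1004, 1992.

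\bibitem{KW} P.-C. Kuo and N.~Wu.
Boundary detection algorithm inspired by locally linear embedding.
arXiv:2406.18456, 2024.

\bibitem{Lee} J.~M. Lee.
\emph{Introduction to Riemannian Manifolds}. Springer, second edition, 2018.

\bibitem{Lyons} A.~Lyons.
Towards spectral convergence of locally linear embedding on manifolds with
boundary. arXiv:2501.09572, 2025.

\bibitem{RS} S.~T. Roweis and L.~K. Saul.
Nonlinear dimensionality reduction by locally linear embedding.
\emph{Science}, 290(5500):2323--2326, 2000.

\bibitem{RW} D.~Ruppert and M.~P. Wand.
Multivariate locally weighted least squares regression.
\emph{Ann. Statist.}, 22(3):1346--1370, 1994.

\bibitem{TSL} J.~B. Tenenbaum, V.~de Silva, and J.~C. Langford.
A global geometric framework for nonlinear dimensionality reduction.
\emph{Science}, 290(5500):2319--2323, 2000.

\bibitem{THJ} D.~Ting, L.~Huang, and M.~I. Jordan.
An analysis of the convergence of graph Laplacians. arXiv:1101.5435, 2011.

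\bibitem{TJ} D.~Ting and M.~I. Jordan.
On nonlinear dimensionality reduction, linear smoothing and autoencoding.
arXiv:1803.02432, 2018.

\bibitem{WW18} H.-T. Wu and N.~Wu.
Think globally, fit locally under the manifold setup: asymptotic analysis of
locally linear embedding. \emph{Ann. Statist.}, 46(6B):3805--3837, 2018.

\bibitem{WW23} H.-T. Wu and N.~Wu.
When locally linear embedding hits boundary.
\emph{J. Mach. Learn. Res.}, 24(69):1--80, 2023. Statement numbers refer to
arXiv:1811.04423.

\end{thebibliography}

\end{document}
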